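\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newenvironment{demo}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}

\newcommand{\Ga}{\Gamma}
\newcommand{\GA}{\Gamma(\md A)}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\mathcal L_A}
\newcommand{\ra}{\mathcal R_A}
\newcommand{\Pre}{\operatorname{Pred}^{\infty}}
\newcommand{\Suc}{\operatorname{Succ}^{\infty}}

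\begin{document}

\title[Supported almost laura algebras]{A short proof of Smith's theorem on
supported almost laura algebras \footnote{2020 Mathematics Subject
Classification: 16G70, 16G10, 16E10.} \footnote{Key words: almost laura
algebras, supported algebras, infinite radical, approximations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Smith proved that a left supported artin algebra is almost laura
exactly when its Auslander-Reiten quiver has a generalized standard, convex
and faithful component. We give a short proof which uses only the basic
properties of almost split sequences. The component is found by approximating
the injective modules. No tilting theory is needed, and quasitilted algebras
require no separate treatment.
\end{abstract}

\maketitle

The left part $\la$ and the right part $\ra$ of the module category of an
artin algebra $A$ first appeared in the work of Happel, Reiten and Smal{\o} on
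quasitilted algebras \cite{HRS96}. Several classes of algebras have since been
defined by asking that these parts be large, or well placed in $\md A$. The
laura algebras of \cite{AC03,RS04} have only finitely many indecomposable
modules outside $\la\cup\ra$. The almost laura algebras of \cite{Smith08} may
have infinitely many, provided that the infinite radical vanishes between them.
For the left supported algebras of \cite{ACT04}, every module has a right
$\add\la$-approximation. The main theorem of \cite{Smith08}, proved in
Section~4 of that paper, relates the last two notions.

\begin{mainthm}[Smith]
A connected artin algebra $A$ which is left (or right) supported is almost
laura if and only if $\GA$ has a generalized standard, convex and faithful
component.
\end{mainthm}

The difficulty is to construct the component. The proof in \cite{Smith08},
which is the only one we know of, starts from the tilting module that Assem,
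Coelho and Trepode attach to a left supported algebra
\cite[(Theorem A)]{ACT04}, and splits into two cases. If $A$ is quasitilted,
then it is tilted by \cite[(3.8)]{Smith04}, and one takes a connecting
component. Otherwise, one finds a non-semiregular component by means of
\cite[(II.1.14)]{HRS96}, and shows that it contains all the summands of the
tilting module. This second case also rests on results about paths from
\cite[(1.5), (1.6)]{AC03}, \cite[(1.1)]{CL02} and \cite[(Lemma 2)]{Sk94III}.

The proof given here uses none of these results and has a single case. It has
two ingredients. The first is a lemma valid over any algebra: if the modules
having an infinite path to a given class all have projective dimension at most
one, then they form a union of components without injectives (see
(\ref{key})). The second is to approximate each indecomposable injective
module by $\la$ together with the projective modules. These approximations
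are surjective, and they all turn out to lie in one component, which is
therefore faithful (see (\ref{faithful})).

Several ideas are borrowed. Lemma \ref{key} is a variant of the lemma on the
infinite radical in \cite[(Section 1)]{Smith08}. Its proof examines
Ext-injective modules in the sense of \cite{AS81}, as is done for $\la$ in
\cite{ACT04}. A length count in the Grothendieck group, in the spirit of
\cite{AR85}, takes the place of Skowro\'nski's bound
\cite[(Lemma 2)]{Sk94III}. Adjoining the projectives to $\la$ is suggested by
the tilting module of \cite{ACT04}, and the first step in the proof of
(\ref{faithful}) is a form of Wakamatsu's lemma (see \cite{AR91}). The easy
implication of the theorem is proved essentially as in \cite{Smith08}.

Section \ref{Preliminaries} collects the definitions and the standard facts
that we use. The lemma on infinite paths occupies Section \ref{Paths}, and the
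theorem is proved in Section \ref{Supported}.

%
\section{Preliminaries}\label{Preliminaries}

Throughout, $A$ is a basic connected artin algebra over a commutative artinian
ring $k$. We write $\ell$ for the length over $k$ and $D$ for the standard
duality. The category of finitely generated left $A$-modules is $\md A$, and
$\ind A$ is a set of representatives of its indecomposable objects. For
$\mc X\subseteq\ind A$, the finite direct sums of modules in $\mc X$ form the
subcategory $\add\mc X$. The Auslander-Reiten quiver is $\GA$, its translation
is $\tau$, and \textbf{arrow} and \textbf{component} always refer to this
quiver. The radical of $\md A$ is written $\rad$, and
$\rad^\infty=\bigcap_{n}\rad^n$.

A \textbf{path} from $X$ to $Y$ is a sequence
$X=X_0\to X_1\to\cdots\to X_t=Y$ of non-zero morphisms in $\ind A$, with
$t\geq0$. When one exists, $X$ is a \textbf{predecessor} of $Y$, and $Y$ a
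\textbf{successor} of $X$. The path is \textbf{infinite} if one of its
morphisms lies in $\rad^\infty$. For $\mc X\subseteq\ind A$, we put
\begin{align*}
\Pre(\mc X)&=\{M\in\ind A\mid\text{some infinite path goes from $M$ to a module in }\mc X\},\\
\Suc(\mc X)&=\{M\in\ind A\mid\text{some infinite path goes from a module in $\mc X$ to }M\}.
\end{align*}
The first class is closed under predecessors and the second under successors.

A component $\Ga$ is \textbf{generalized standard} if $\rad^\infty(X,Y)=0$ for
all $X,Y\in\Ga$. It is \textbf{convex} if every path with both ends in $\Ga$
stays in $\Ga$, and \textbf{faithful} if $\add\Ga$ contains a faithful module.
Recall that a module is faithful if and only if it cogenerates $A$, if and
only if it generates $DA$.

The \textbf{left part} $\la$ consists of the modules in $\ind A$ all of whose
predecessors have projective dimension at most one. The \textbf{right part}
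$\ra$ consists of those all of whose successors have injective dimension at
most one. Thus $\la$ is closed under predecessors and $\ra$ under successors.
The algebra $A$ is \textbf{almost laura} if $\rad^\infty(M,N)=0$ whenever
$M,N\in\ind A\setminus(\la\cup\ra)$. A \textbf{right
$\add\mc X$-approximation} of a module $M$ is a morphism $C\to M$, with
$C\in\add\mc X$, through which every morphism from $\add\mc X$ to $M$ factors.
The algebra is \textbf{left supported} if every module has a right
$\add\la$-approximation. \textbf{Right supported} is the dual notion.

We use the following textbook facts (see \cite{ARS97}) and their duals.

\begin{enumerate}
\item[(F1)] Each $X\in\ind A$ has a minimal left almost split morphism
$u_X:X\to E_X$, with cokernel $\tau^{-1}X$. If $X$ is injective, this is the
projection $X\to X/\soc X$, and $\tau^{-1}X=0$. For each module $N$,
composition with $u_X$ gives an exact sequence
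$$0\to\Hom(\tau^{-1}X,N)\to\Hom(E_X,N)\to\rad(X,N)\to0.$$
There is an arrow $X\to Y$ exactly when $Y$ is an indecomposable summand of
$E_X$. If $X$ is not injective, this happens exactly when there is an arrow
$Y\to\tau^{-1}X$.
\item[(F2)] If $\Hom(\tau^{-1}X,N)=0$, then $\Ext^1(N,X)=0$. This follows from
the Auslander-Reiten formula.
\item[(F3)] We have $\pd N\leq1$ if and only if $\Hom(DA,\tau N)=0$. In
particular, if $N\in\ind A$ and $\pd N\geq2$, then there is a path
$I\to\tau N\to Y\to N$ with $I$ injective.
\end{enumerate}

The next lemma is well known (compare \cite[(V.7)]{ARS97} and
\cite[(2.1)]{Sk94II}). We include its proof for completeness.

\begin{lemma}\label{radical}
Let $X,N\in\ind A$ and $\mc X\subseteq\ind A$.
\begin{enumerate}
\item[\emph{(a)}] If $X$ and $N$ lie in different components, then
$\Hom(X,N)=\rad^\infty(X,N)$.
\item[\emph{(b)}] If $X\in\Pre(\mc X)$, then there is an arrow $X\to Y$ with
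$Y\in\Pre(\mc X)$.
\end{enumerate}
\end{lemma}
\begin{demo}
Radical morphisms starting at $X$ factor through $u_X$, so
$$\rad^{n+1}(X,N)=\rad^n(E_X,N)\,u_X\qquad(n\geq0).$$
(a). Here $\Hom(X,N)=\rad(X,N)=\Hom(E_X,N)\,u_X$, and the summands of $E_X$
lie in the component of $X$. Induction on $n$, for all $X$ in this component
at once, gives $\Hom(X,N)=\rad^n(X,N)$ for every $n$.\\
(b). Take an infinite path from $X$ to $\mc X$. After deleting isomorphisms,
its first morphism $f:X\to X_1$ is radical, so $f=gu_X$ for some $g$. If
$f\in\rad^\infty$, we can choose $g\in\rad^\infty$, because the descending
chain of finite length $k$-modules $\rad^n(E_X,X_1)$ stabilizes. Let $Y$ be an
indecomposable summand of $E_X$ on which $g$ is non-zero. Replacing $f$ by
$g|_Y$ gives an infinite path from $Y$ to $\mc X$.
\end{demo}

%
\section{Infinite paths and components}\label{Paths}

In this section, $A$ need not be almost laura or supported.

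\begin{lemma}\label{key}
Let $\mc X\subseteq\ind A$ and $\mc V=\Pre(\mc X)$. The following are
equivalent:
\begin{enumerate}
\item[\emph{(a)}] Every module in $\mc V$ has projective dimension at most
one.
\item[\emph{(b)}] No module in $\mc V$ is injective.
\end{enumerate}
When they hold, $\mc V$ is a union of components.
\end{lemma}
\begin{demo}
Since $\mc V$ is closed under predecessors, (b) implies (a) by (F3). Now
assume (a), and put
$$\Sigma=\{X\in\mc V\mid\tau^{-1}X\notin\mc V\},$$
a set which includes every injective module of $\mc V$. It suffices to show
that $\Sigma$ is empty. Indeed, (b) then holds. Moreover, an arrow $X\to Y$
with $X\in\mc V$ then gives an arrow $Y\to\tau^{-1}X$ with
$\tau^{-1}X\in\mc V$, whence $Y\in\mc V$. So $\mc V$ is closed under arrows in
both directions.

Suppose that $\Sigma\neq\emptyset$. As $\mc V$ is closed under predecessors,
\begin{equation}\label{vanish}
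\Hom(\tau^{-1}X,N)=0\quad\text{for all }X\in\Sigma\text{ and }N\in\mc V.
\end{equation}
For $N\in\mc V$, a projective resolution $0\to P_1\to P_0\to N\to0$ defines a
homomorphism $\chi_N:K_0(A)\to\mathbb Z$ on the Grothendieck group of $\md A$,
by
$$\chi_N[M]=\ell\Hom(P_0,M)-\ell\Hom(P_1,M)=\ell\Hom(N,M)-\ell\Ext^1(N,M).$$
By (\ref{vanish}) and (F2), we have $\chi_N[M]=\ell\Hom(N,M)$ whenever
$M\in\Sigma$. Let $H$ be the subgroup of $K_0(A)$ generated by the classes of
the modules in $\Sigma$. Since $K_0(A)$ is finitely generated, $H$ is
generated by the classes of finitely many $M_1,\dots,M_r\in\Sigma$. Choose
$X\in\Sigma$ for which the non-negative integer $\sum_i\chi_X[M_i]$ is
minimal.

By (\ref{radical})(b), there is an arrow $X\to Y$ with $Y\in\mc V$. We claim
that $Y\in\Sigma$. Otherwise $\tau^{-1}Y\in\mc V$, so $\pd\tau^{-1}Y\leq1$,
and $\Hom(DA,Y)=0$ by (F3). Then $X$ is not injective, and there are arrows
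$Y\to\tau^{-1}X\to\tau^{-1}Y$. This puts $\tau^{-1}X$ in $\mc V$, contrary to
$X\in\Sigma$.

For $M\in\Sigma$, (F1) and (\ref{vanish}) give $\Hom(E_X,M)\cong\rad(X,M)$.
Since $Y$ is a summand of $E_X$, we obtain
$$\chi_Y[M]\leq\ell\rad(X,M)\leq\chi_X[M],$$
and the second inequality is strict for $M=X$. But the minimality of $X$ now
forces $\chi_Y[M_i]=\chi_X[M_i]$ for every $i$. So $\chi_Y$ and $\chi_X$ agree
on $H$, and in particular at $[X]$, a contradiction.
\end{demo}

Applying the lemma to the opposite algebra gives its dual.

\begin{cor}\label{dual}
Let $\mc X\subseteq\ind A$. The class $\Suc(\mc X)$ contains no projective
module if and only if all its modules have injective dimension at most one. In
this case, it is a union of components. \hfill$\square$
\end{cor}

%
\section{Supported almost laura algebras}\label{Supported}

From now on, we write
$$\mc C=\la\cup\{P\in\ind A\mid P\text{ is projective}\}
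\qquad\text{and}\qquad\mc V=\Pre(\mc C).$$
The following lemma is the only place where the almost laura hypothesis is
used directly.

\begin{lemma}\label{V}
If $A$ is almost laura, then $\mc V$ is a union of components, is contained in
$\la$ and contains no injective module.
\end{lemma}
\begin{demo}
Let $\mc W=\Suc(\ind A\setminus\la)$. A path from a module outside $\la$ to a
module outside $\ra$ lies entirely outside $\la\cup\ra$, so it is not
infinite. Hence $\mc W\subseteq\ra$, and $\mc W$ contains no projective module
by (\ref{dual}). Nor does $\mc W$ meet $\la$, which is closed under
predecessors. Thus no infinite path goes from a module outside $\la$ to
$\mc C$, that is, $\mc V\subseteq\la$. Now apply (\ref{key}).
\end{demo}

We can now construct the component.

\begin{prop}\label{faithful}
If $A$ is left supported and almost laura, then some faithful component $\Ga$
contains a module of $\mc C\setminus\mc V$.
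\end{prop}
\begin{demo}
Let $I$ be an indecomposable injective module. The sum of a right
$\add\la$-approximation of $I$ and a projective cover of $I$ is a right
$\add\mc C$-approximation. Choose a right $\add\mc C$-approximation $C\to I$
with $C$ of minimal length. It is surjective, since the projective cover
factors through it, so we have an exact sequence
$$0\longrightarrow K\stackrel{j}{\longrightarrow}C\longrightarrow I\longrightarrow0.$$
By minimality, $j(K)$ contains no non-zero direct summand of $C$. Hence
$j\in\rad(K,C)$.

\smallskip\noindent
\emph{Step 1. No direct summand of $K$ or $C$ lies in $\mc V$.}
Let $Z\in\mc V$. For a module $M$, put $\delta(M)=\Hom(Z,M)/\rad(Z,M)$, which
is non-zero exactly when $Z$ is a summand of $M$. By (F1), the map
$\Hom(E_Z,M)\to\Hom(Z,M)$ has kernel $\Hom(\tau^{-1}Z,M)$ and cokernel
$\delta(M)$. By (\ref{V}), the modules $Z$, $E_Z$ and $\tau^{-1}Z$ lie in
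$\add\mc V\subseteq\add\mc C$. So each of the functors $\Hom(Z,-)$,
$\Hom(E_Z,-)$ and $\Hom(\tau^{-1}Z,-)$ preserves the exactness of our
sequence, and the snake lemma yields an exact sequence
$$0\longrightarrow\delta(K)\stackrel{\delta(j)}{\longrightarrow}\delta(C)
\longrightarrow\delta(I)\longrightarrow0.$$
Here $\delta(j)=0$ because $j$ is radical, and $\delta(I)=0$ because $Z$ is
not injective. Therefore $\delta(K)=\delta(C)=0$.

\smallskip\noindent
\emph{Step 2. The indecomposable summands of $C$ lie in one component.}
By Step 1 and the definition of $\mc V$, we have
$\rad^\infty(K\oplus C,\,C')=0$ for every $C'\in\add\mc C$. So
(\ref{radical})(a) gives:
\begin{itemize}
\item[$(*)$] if an indecomposable summand of $K\oplus C$ has a non-zero
morphism to a module of $\mc C$, then the two modules lie in the same
component.
\end{itemize}
Write $K=\bigoplus K_\Delta$ and $C=\bigoplus C_\Delta$, where $\Delta$ runs
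over the components and $K_\Delta,C_\Delta\in\add\Delta$. By $(*)$, we have
$j(K_\Delta)\subseteq C_\Delta$, so $I\cong\bigoplus C_\Delta/j(K_\Delta)$. A
non-zero $C_\Delta$ is not contained in $j(K)$, so it contributes a non-zero
summand to $I$. As $I$ is indecomposable, exactly one $C_\Delta$ is non-zero.
We denote the corresponding component by $\Ga_I$, and write $C_I$ for $C$.

\smallskip\noindent
\emph{Step 3. The component $\Ga_I$ does not depend on $I$.}
Let $I\to J$ be a non-zero morphism between indecomposable injectives. The
composite $C_I\to I\to J$ is non-zero and factors through the approximation
$C_J\to J$. Thus $\Hom(C_I,C_J)\neq0$, and $\Ga_I=\Ga_J$ by $(*)$. Since $A$
is connected, any two indecomposable injectives are linked by a zigzag of
non-zero morphisms between indecomposable injectives. So all the $\Ga_I$ are
equal to one component $\Ga$.

\smallskip
The module $\bigoplus_I C_I\in\add\Ga$ generates $DA$, so it is faithful. Its
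indecomposable summands lie in $\mc C\setminus\mc V$ by Step 1.
\end{demo}

\begin{thm}\label{main}
Suppose that $A$ is left or right supported. The following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $A$ is almost laura.
\item[\emph{(b)}] Some component of $\GA$ is generalized standard, convex and
faithful.
\end{enumerate}
\end{thm}
\begin{demo}
Both conditions are invariant under $D$, so we may assume that $A$ is left
supported.

\noindent(a) implies (b). Let $\Ga$ be the faithful component given by
(\ref{faithful}), and let $X\in\Ga$ belong to $\mc C\setminus\mc V$. Since
$\mc V$ is a union of components by (\ref{V}), it is disjoint from $\Ga$. In
other words, $\Suc(\Ga)$ is disjoint from $\mc C$. In particular, $\Suc(\Ga)$
contains no projective module, so it is a union of components by (\ref{dual}).
It does not contain $X$, and is therefore disjoint from $\Ga$. Thus no infinite
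path has both ends in $\Ga$. It follows that $\Ga$ is generalized standard
and, by (\ref{radical})(a), convex.

\noindent(b) implies (a). Let $\Ga$ be as in (b), and let $f:M\to N$ be
non-zero, with $M,N\in\ind A\setminus(\la\cup\ra)$. By (F3) and its dual, $M$
has an injective predecessor $I$, and $N$ has a projective successor $P$.
Since $\Ga$ is faithful, there is a path
$$X\to I\rightsquigarrow M\stackrel{f}{\to}N\rightsquigarrow P\to Y$$
with $X,Y\in\Ga$. By convexity, $M$ and $N$ lie in $\Ga$. As $\Ga$ is
generalized standard, $f\notin\rad^\infty(M,N)$.
\end{demo}

\begin{remark}
The component $\Ga$ of (\ref{faithful}) contains all of
$\mc C\setminus\mc V$. Indeed, a module $X\in\mc C\setminus\mc V$ has a
non-zero morphism to some indecomposable injective $I$, hence to $C_I$, while
$\rad^\infty(X,C_I)=0$. By (\ref{V}), $\Ga$ thus contains the indecomposable
projectives outside $\la$, and the modules $X\in\la$ with
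$\tau^{-1}X\notin\la$. These are the summands of the tilting module of
\cite{ACT04}, so $\Ga$ is the component obtained in \cite{Smith08}.
\end{remark}

\end{document}
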